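\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathrm M}
\newcommand{\Sq}{\mathrm S}
\newcommand{\s}{\mathsf s}
\newcommand{\E}{\mathsf E}
\newcommand{\G}{\mathsf G}
\newcommand{\DD}{\mathsf D}
\newcommand{\MM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\BMO}{\mathrm{BMO}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

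\title[Bilinear singular integrals on weighted Sobolev spaces]{Exact Testing Conditions and Weights for Bilinear Singular Integrals on Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B20. Secondary: 42B25, 46E35}
\keywords{Bilinear singular integrals, $T(1)$-theorems, representation theorem, Leibniz rules, multilinear weights, trace inequalities}

\begin{document}

\begin{abstract}
We represent a weakly bounded bilinear singular integral, whose kernel has slightly more than $\sigma$ derivatives in the output variable alone, as a paraproduct plus a remainder that obeys the Leibniz rule of order $\sigma$. This gives $T(1)$-theorems on weighted Sobolev spaces of every order $\sigma>0$ in which the testing conditions are necessary and sufficient. The estimates hold for a bilinear Muckenhoupt weight whenever $\sigma$ exceeds an explicit index of the product weight. This index is the exact threshold for the weighted fractional Leibniz rule.
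\end{abstract}

\maketitle

\section{Introduction}

A $T(1)$-theorem decides whether a singular integral is bounded from its action on a few simple functions. On Sobolev spaces these functions are polynomials. The linear theory goes back to Lemari\'e \cite{Lem} and Frazier, Torres and Weiss \cite{FTW}, and cancellative bilinear operators were treated in \cite{Ben,MN}. Di Plinio, Green and Wick \cite{DGW} allowed paraproducts, fractional orders and multilinear weights. For a class of bilinear Calder\'on--Zygmund operators on $\R^d$ they proved
\begin{equation}\label{e:main}
\|D^\sigma T(f_1,f_2)\|_{L^p(u)}\le C\|f_1\|_{W^{\sigma,p_1}(v_1)}\|f_2\|_{W^{\sigma,p_2}(v_2)},\qquad u=(v_1v_2)^p.
\end{equation}
Here and below $D^\sigma$ is the multiplier $|\xi|^\sigma$, $1<p_1,p_2\le\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}>0$, and $f_1,f_2\in C_c^\infty(\R^d)$. The space $L^p(u)$ is taken with respect to $u\,dx$. We use the norms
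\[
\|f\|_{W^{\sigma,q}(v)}=\|fv\|_q+\|(D^\sigma f)v\|_q\quad(\sigma\notin\N),\qquad
\|f\|_{W^{\sigma,q}(v)}=\sum_{|\alpha|\le\sigma}\|(\partial^\alpha f)v\|_q\quad(\sigma\in\N).
\]
The main theorem of \cite{DGW} has three hypotheses. The kernel has at least $2\lceil\sigma\rceil$ derivatives in each of its three variables. Iteratively defined symbols of $T$ and of its two adjoints belong to $\BMO$, as do certain derivatives of the former. Finally, for fractional $\sigma<d$, the weight $\vec v=(v_1,v_2)$ lies in a subclass $A_{\vec p,\vec r}$ of the bilinear Muckenhoupt class $A_{\vec p}$. We replace each of these hypotheses by a sharp one.

Our main tool is a representation
\[
T(f_1,f_2)=\Pi(f_1,f_2)+\sum_Q r_Q .
\]
The paraproduct $\Pi$ depends only on the action of $T$ on polynomials of total degree at most $\sigma$. The $r_Q$ are bumps adapted to dyadic cubes, and their sizes are controlled by a square function of $f_1,f_2$ that does not involve $T$. We do not ask the $r_Q$ to have cancellation, and for this reason the adjoints of $T$ play no role. What remains is to find the weights for which $D^\sigma$ can be applied to a sum of such bumps.

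A few definitions are needed to state the result; the precise ones are in Sections \ref{s:wav} and \ref{s:rep}. We call $T$ a \emph{$\rho$-SI operator} if it is weakly bounded and its kernel $K(x,y_1,y_2)$ satisfies the standard size estimate and the standard H\"older estimate of order $\rho$ in $x$. We assume no regularity in $y_1,y_2$ and no Lebesgue space bound. For a dyadic cube $R$ with center $c_R$, put
\[
b_R^\gamma=T\big((y_1-c_R)^{\gamma_1},(y_2-c_R)^{\gamma_2}\big),\qquad \gamma=(\gamma_1,\gamma_2)\in\N^{2d},\quad|\gamma|\le\sigma .
\]
We write $\Sq_Rb$ for the square function of order $\sigma$ of $b$ localized to $R$, so that $\|\Sq_Rb\|_q$ is a local $W^{\sigma,q}$ seminorm. Let $\E_k$ denote averaging over the dyadic cubes of side $2^{-k}$. For $u\in A_\infty$, let $\Gamma_m$ be the least constant such that
\[
\|\E_{k-m}f\|_{L^p(u)}\le\Gamma_m\|f\|_{L^p(u)}\qquad\text{for all }k\in\Z\text{ and all }f=\E_kf\ge0 .
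\]
The \emph{critical index} of $u$ is
\[
\sigma_p(u)=\lim_{m\to\infty}\frac{\log_2\Gamma_m}{m}.
\]
An explicit formula for $\Gamma_m$ is given in \eqref{e:Gamma}.

\begin{theorem}\label{t:main}
Let $0<\sigma<\rho$ and let $T$ be a $\rho$-SI operator. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ satisfies the testing conditions
\begin{align}
&\sup_{\ell(R)=1}\|\Sq_Rb_R^\gamma\|_q<\infty&&\text{for }|\gamma|\le\sigma,\ 2\le q<\infty,\tag{T1}\label{T1}\\
&\sup_{\ell(R)\le1}|R|^{-\frac12}\|\Sq_Rb_R^\gamma\|_2<\infty&&\text{for }(|\gamma_1|,|\gamma_2|)\in\{(\sigma,0),(0,\sigma)\}.\tag{T2}\label{T2}
\end{align}
\item[(ii)] \eqref{e:main} holds for every $\vec p$ and every $\vec v\in A_{\vec p}$ with $\sigma>\sigma_p(u)$.
\item[(iii)] \eqref{e:main} holds with $v_1=v_2=1$ for $\vec p=(q,\infty)$ and $\vec p=(\infty,q)$, for all $2\le q<\infty$.
\end{itemize}
If these hold and $\sigma$ is an integer, then \eqref{e:main} holds for every $\vec v\in A_{\vec p}$ with $\nabla^\sigma$ on the left side.
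\end{theorem}

Condition \eqref{T2} is void when $\sigma\notin\N$. Since the testing conditions are necessary, they follow from every sufficient condition, including that of \cite{DGW}. The weights admitted in \cite{DGW} for $D^\sigma$ satisfy $\sigma>\sigma_p(u)$; see Section \ref{ss:weights}. (For odd $\sigma<d$, the statement there about all of $A_{\vec p}$ is to be read with $\nabla^\sigma$, as in \cite[Section 4.2]{DGW}.)

Section \ref{ss:sharp} shows that the other two hypotheses are sharp. The theorem fails for $\rho<\sigma$, and for $\rho=\sigma\notin\N$. If $\sigma\notin2\N$, the condition $\sigma>\sigma_p(u)$ is necessary for the pointwise product to satisfy \eqref{e:main} uniformly over the dilates of $\vec v$, provided $v_j^{p_j}\in A_\infty$.

We also characterize the operators that satisfy the homogeneous Leibniz rule
\begin{equation}\label{e:leib}
\|D^\sigma T(f_1,f_2)\|_{L^p(u)}\lesssim\|(D^\sigma f_1)v_1\|_{p_1}\|f_2v_2\|_{p_2}+\|f_1v_1\|_{p_1}\|(D^\sigma f_2)v_2\|_{p_2};
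\end{equation}
see Theorem \ref{t:hom}. Together with Theorem \ref{t:sharp}, this gives the following.

\begin{corollary*}
Let $\sigma>0$, $p_1,p_2<\infty$ and $\vec v\in A_{\vec p}$, with $v_j^{p_j}\in A_\infty$ for $j=1,2$. The product $T(f_1,f_2)=f_1f_2$ satisfies \eqref{e:leib} if and only if $\sigma>\sigma_p(u)$ or $\sigma\in2\N$.
\end{corollary*}

Without weights $\sigma_p(1)=d(\frac1p-1)_+$, and this is the range of Grafakos--Oh \cite{GO} and Muscalu--Schlag \cite{MS}. Weighted rules were proved by Cruz-Uribe and Naibo \cite{CN}, by Naibo and Thomson \cite{NT}, and, for $A_{\vec p}$, by Douglas \cite{Dou}. The range in \cite{NT,Dou} is $\sigma>d(r_u/p-1)_+$, where $r_u=\inf\{r:u\in A_r\}$. The index $\sigma_p(u)$ never exceeds this threshold and is often smaller. For $u=|x_1|^a$ with $p>1$ and $p-1<a<2p-1$,
\begin{equation}\label{e:example}
\sigma_p(u)=\frac{a+1}p-1,\qquad\text{while}\qquad d\Big(\frac{r_u}p-1\Big)=d\,\sigma_p(u).
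\end{equation}
For $p\le1$ the index is determined by the doubling exponent of $u$, whose role in weighted atomic decompositions is known from Str\"omberg--Torchinsky \cite{ST} and Bu--Hyt\"onen--Yang--Yuan \cite{BHYY}. For $p>1$ the doubling exponent does not give the right threshold: in the example it gives $a/p$. This case requires the argument of Lemma \ref{l:tree}.

For one fixed pair of exponents, near-sharp unweighted conditions of integer order were found in \cite{DGW3}, following the linear theory of \cite{DGW2}. Theorem \ref{t:fixed} shows that, for fixed $\vec p$ and $\vec v$ with $p>1$ and $u\in A_p$, estimate \eqref{e:main} is equivalent to a trace inequality. For $0<\sigma<1$ and no weights, Corollary \ref{c:cap} turns this into a capacitary condition on $T(1,1)$. Linear counterparts of our necessary and sufficient conditions include Youssfi's work on Besov spaces \cite{You} and Di Plinio's recent characterization of sparse bounds and homogeneous weighted Hardy--Sobolev inequalities by polynomial testing \cite{DP}. The idea that only regularity in $x$ should matter for $\sigma>0$ comes from \cite{Lem,FTW}. The use of Taylor polynomials together with intrinsic wavelet coefficients follows \cite{DGW,Wil}.

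\subsection*{Organization}
Section \ref{s:wav} introduces wavelets and atoms, and Section \ref{s:rep} proves the representation theorem. Section \ref{sec:sob} contains the Sobolev space theorems and the proofs of sharpness. It relies on two propositions about $A_\infty$ weights, which are proved in Section \ref{s:weighted}. Section \ref{s:comments} lists what we leave open. Beyond classical Littlewood--Paley and Muckenhoupt theory, the results that we quote are stated where they are used.

\section{Wavelets and Atoms}\label{s:wav}

Fix $\sigma>0$ and put $N=\lfloor\sigma\rfloor$. Lowering $\rho$ weakens our hypotheses, so we assume $\sigma<\rho<N+1$. We also fix an integer $L\ge N+1$, which will be the order in the weak boundedness property.

Let $\Q_k$ be the dyadic cubes of side $2^{-k}$, and let $\Q=\bigcup_k\Q_k$. The letters $Q,R,I$ denote dyadic cubes, and $Q^{(l)}$ is the $l$-th ancestor of $Q$. We write $\av g_{q,E}$ for the $L^q$ average of $|g|$ on $E$, and omit $q$ when $q=1$. The Hardy--Littlewood maximal operator is $\M$, and $\mathcal M(g_1,g_2)(x)$ is the supremum of $\av{g_1}_E\av{g_2}_E$ over all cubes $E\ni x$.

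For $x\in\R^d$ put $\bar x=(x,x)\in\R^{2d}$. Let $\kappa=100d$ and $\hat Q=\kappa Q\times\kappa Q$; thus $\hat Q^{(l)}=\kappa Q^{(l)}\times\kappa Q^{(l)}$. For smooth $G$ on $\R^{2d}$, set
\[
\|G\|_Q=\max_{|\beta|\le L}\ell(Q)^{|\beta|}\sup_{\hat Q}|\partial^\beta G|.
\]
For smooth $h$ on $\R^d$, define $\|h\|_Q$ in the same way with $\kappa Q$ in place of $\hat Q$.

For $\phi$ on $\R^d$ write $\phi_k=2^{kd}\phi(2^k\cdot)$. Fix a real $\varphi\in C_c^\infty(B(0,\frac12))$ with integral one whose moments of orders $1,\dots,N+d+2$ vanish, and put $\psi=\varphi-\varphi_{-1}$. For each $k$, let $\{\eta_Q\}_{Q\in\Q_k}$ be a partition of unity formed by translates and dilates of one smooth function, with $\eta_Q$ supported in $3Q$.

\subsection{Square functions and atoms}
For a nonnegative sequence $a=(a_Q)_{Q\in\Q}$, let
\[
\s(a)=\Big(\sum_Qa_Q^2\one_Q\Big)^{\frac12},\qquad\s_R(a)=\Big(\sum_{Q\subset R}a_Q^2\one_Q\Big)^{\frac12}.
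\]

\begin{definition}
The wavelet class $\Psi(Q)$ consists of all $h\in C_c^\infty(5Q)$ with $\|h\|_Q\le|Q|^{-1}$ whose moments of order at most $N$ vanish. For a distribution $b$, given modulo polynomials of degree at most $N$, put
\[
[b]_Q=\sup_{h\in\Psi(Q)}|\langle b,h\rangle|,\qquad\Sq b=\s\big(\ell(Q)^{-\sigma}[b]_Q\big),\qquad\Sq_Rb=\s_R\big(\ell(Q)^{-\sigma}[b]_Q\big).
\]
An \emph{atom of size $a$ on $Q$} is a function $h\in C^N$ supported in $3Q$ such that $|\partial^\alpha h|\le a\,\ell(Q)^{\sigma-|\alpha|}$ for $|\alpha|\le N$, and such that the derivatives of order $N$ have $(\rho-N)$-H\"older seminorm at most $a\,\ell(Q)^{\sigma-\rho}$.
\end{definition}

Atoms need not have cancellation. If $Q\in\Q_k$, $x\in3Q$ and $|\alpha|\le N+1$, then $2^{-k|\alpha|}\partial^\alpha\psi_k(x-\cdot)\in C\Psi(Q)$. Therefore
\begin{equation}\label{e:atom}
\eta_Q\cdot(\psi_k*b)\ \text{ is an atom of size }C\ell(Q)^{-\sigma}[b]_Q\text{ on }Q .
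\end{equation}
For $b\in\mathcal E'+L^1+L^\infty$ we define $D^\sigma b$ by duality. The next lemma is classical \cite{FJ,Bui}.

\begin{lemma}\label{l:LP}
Let $1<q<\infty$ and $\mu\in A_q$.
\begin{itemize}
\item[(a)] If $H$ is a finite sum of atoms $h_Q$ of size $a_Q$ on $Q$, then $\|D^\sigma H\|_{L^q(\mu)}\lesssim\|\s(a)\|_{L^q(\mu)}$.
\item[(b)] If $b\in\mathcal E'+L^1$, then $\|\Sq b\|_{L^q(\mu)}\sim\|D^\sigma b\|_{L^q(\mu)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Delta_j$ be standard Littlewood--Paley projections and let $\eps=\min\{\sigma,\rho-\sigma\}$. Then
\begin{align*}
2^{j\sigma}\Big|\Delta_j\sum_{Q\in\Q_k}h_Q\Big|&\lesssim2^{-\eps|j-k|}\,\M\Big(\sum_{Q\in\Q_k}a_Q\one_Q\Big),\\
2^{k\sigma}[\Delta_jb]_Q&\lesssim2^{-\eps|j-k|}\,2^{j\sigma}\inf_Q\M(\Delta_jb),\qquad Q\in\Q_k .
\end{align*}
The first estimate for $j\ge k$ and the second for $j\le k$ use Taylor's formula; the other cases use only size. The Fefferman--Stein inequality and the Littlewood--Paley theorem now give (a) and the bound $\lesssim$ in (b). For the reverse bound, apply the first estimate to the atoms \eqref{e:atom}, whose sum is $b$.
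\end{proof}

\subsection{High-low decomposition of the inputs}
Fix $f_1,f_2\in C_c^\infty(\R^d)$. Put $F=f_1\otimes f_2$, $F_k=(\varphi_k*f_1)\otimes(\varphi_k*f_2)$, and
\begin{gather*}
G_j=F_j-F_{j-1}=(\psi_j*f_1)\otimes(\varphi_j*f_2)+(\varphi_{j-1}*f_1)\otimes(\psi_j*f_2),\\
\G_j=\sum_{|\beta|\le L+2d}2^{-j|\beta|}|\partial^\beta G_j| .
\end{gather*}
Let $\DD$ stand for $D^\sigma$ or, when $\sigma\in\N$, for either of $D^\sigma$ and $\nabla^\sigma$. Then
\[
\psi_j*f=2^{-j\sigma}\theta_j*\DD f,
\]
where $\theta$ is smooth, has mean zero, and is $O(|x|^{-2d-2})$ together with its derivatives. For $D^\sigma$ take $\theta=D^{-\sigma}\psi$. For $\nabla^\sigma$ write $\psi=\sum_{|\alpha|=\sigma}\partial^\alpha\theta^\alpha$ with $\theta^\alpha\in C_c^\infty$, and take $\theta=(\theta^\alpha)$. It follows that $2^{j\sigma}\G_j$ is at most a finite sum of terms
\begin{equation}\label{e:terms}
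|\tilde\theta_j*\DD f_1|\otimes|\tilde\varphi_j*f_2|\qquad\text{and}\qquad|\tilde\varphi_j*f_1|\otimes|\tilde\theta_j*\DD f_2|,
\end{equation}
where $\tilde\theta$ has the same properties as $\theta$ and $\tilde\varphi\in C_c^\infty(B(0,1))$. Put
\[
\MM=\mathcal M(\DD f_1,f_2)+\mathcal M(f_1,\DD f_2).
\]
For $R\in\Q_j$ we have
\begin{equation}\label{e:sup}
\|G_j\|_R\lesssim\av{\G_j}_{\hat R}\lesssim2^{-j\sigma}\inf_R\MM .
\end{equation}
The first inequality is the embedding $W^{2d,1}\subset L^\infty$ on $\hat R$. For the second, note that on $\hat R$ the first term in \eqref{e:terms} is at most $C\sum_{i\ge1}2^{-i(d+2)}\av{\DD f_1}_{2^i\kappa R}\,2^{id}\av{f_2}_{2^i\kappa R}$, and the other term is symmetric.

All error terms will be controlled by the single sequence
\begin{equation}\label{e:omega}
\omega_Q=\ell(Q)^{-\sigma}\sum_{l\ge0}2^{-l\rho}\sum_{j\ge k-l}\av{\G_j}_{\hat Q^{(l)}},\qquad Q\in\Q_k .
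\end{equation}
With constants depending on $f_1,f_2$, we have $\|\G_j\|_1+\|\G_j\|_\infty\lesssim\min\{1,2^{-j(N+1)}\}$. Using the $L^\infty$ bound on small cubes and the $L^1$ bound on large ones gives
\begin{equation}\label{e:qual}
\ell(Q)^\sigma\omega_Q\lesssim_{f_1,f_2}\min\{\ell(Q)^\sigma,\ell(Q)^{-d}\}.
\end{equation}

\section{Representation Formula}\label{s:rep}

\subsection{Singular integrals}
We identify a bilinear operator with a continuous linear map $T:C_c^\infty(\R^{2d})\to\mathcal D'(\R^d)$ through $T(f_1,f_2)=T(f_1\otimes f_2)$.

\begin{definition}\label{d:SI}
Write $\rho=n+\delta$ with $n\in\N$ and $0<\delta\le1$. We call $T$ a \emph{$\rho$-SI operator} if the following hold.
\begin{itemize}
\item[(K)] There is a measurable kernel $K(x,y)$ on $\{y\ne\bar x\}$, of class $C^n$ in $x$, such that $\langle TG,h\rangle=\iint K(x,y)G(y)h(x)\,dy\,dx$ whenever $\bar x\notin\operatorname{supp}G$ for all $x\in\operatorname{supp}h$. For $|\bar x-\bar x'|\le\frac12|y-\bar x|$ it satisfies
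\begin{align*}
|\partial_x^\alpha K(x,y)|&\lesssim|y-\bar x|^{-2d-|\alpha|},&&|\alpha|\le n,\\
|\partial_x^\alpha K(x,y)-\partial_x^\alpha K(x',y)|&\lesssim|x-x'|^\delta|y-\bar x|^{-2d-\rho},&&|\alpha|=n.
\end{align*}
\item[(W)] For some $L$, we have $|\langle TG,h\rangle|\lesssim|Q|\,\|G\|_Q\|h\|_Q$ whenever $G$ is supported in $\hat Q$ and $h$ is supported in $\kappa Q$.
\end{itemize}
\end{definition}

Expanding $G$ in a Fourier series shows that (W) follows from the usual weak boundedness property for three bump functions. By (K), $TF=O(|x|^{-2d})$ at infinity, so $TF\in\mathcal E'+L^1$.

Let $\chi_Q$ be a smooth cutoff supported in $\hat Q$ and equal to one on $\frac12\hat Q$, with $\|\chi_Q\|_Q\lesssim1$. For $h\in\Psi(Q)$, Taylor's formula and (K) give
\[
\Big|\int K(x,y)h(x)\,dx\Big|\lesssim\ell(Q)^\rho|y-\bar c_Q|^{-2d-\rho},\qquad y\notin\tfrac12\hat Q .
\]
Hence, for smooth $G=O(|y|^N)$, the pairing $\langle TG,h\rangle$ can be defined by applying $T$ to $\chi_QG$ and the kernel to $(1-\chi_Q)G$. The result does not depend on the cutoff, so $TG$ is a distribution modulo polynomials of degree at most $N$. Moreover,
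\begin{equation}\label{e:basic}
[TG]_Q\lesssim\|G\|_Q+\sum_{l\ge0}2^{-l\rho}\av G_{\hat Q^{(l)}}=:\mathcal N_Q(G).
\end{equation}
The first term bounds $[T(\chi_QG)]_Q$, and the sum bounds $[T((1-\chi_Q)G)]_Q$.

\subsection{Paraproducts}
For $Q\in\Q_k$, let $P_Q$ be the Taylor polynomial of $F_k$ of degree $N$ at $\bar c_Q$. Define
\[
\Pi(f_1,f_2)=\lim_{n\to\infty}\sum_{-n<k\le n}\sum_{Q\in\Q_k}\eta_Q\cdot(\psi_k*TP_Q),\qquad TP_Q=\sum_{|\gamma|\le N}\frac{\partial^\gamma F_k(\bar c_Q)}{\gamma!}\,b_Q^\gamma .
\]
By \eqref{e:atom}, the term indexed by $Q$ is an atom of size $C\sum_\gamma\tau_{\gamma,Q}\,e_{\gamma,Q}$, where
\[
\tau_{\gamma,Q}=\ell(Q)^{-\sigma}[b_Q^\gamma]_Q,\qquad e_{\gamma,Q}=|\partial^\gamma F_k(\bar c_Q)|.
\]
By \eqref{e:basic} and the definition of $F_k$,
\begin{equation}\label{e:trivial}
\tau_{\gamma,Q}\lesssim\ell(Q)^{|\gamma|-\sigma},\qquad e_{\gamma,Q}\lesssim\ell(Q)^{-|\gamma|}\av{f_1}_{3Q}\av{f_2}_{3Q}.
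\end{equation}

\subsection{Representation theorem}

\begin{theorem}\label{t:rep}
Let $T$ be a $\rho$-SI operator. The limit defining $\Pi(f_1,f_2)$ exists in $\mathcal D'$, and
\[
T(f_1,f_2)=\Pi(f_1,f_2)+\sum_Qr_Q,
\]
where $r_Q$ is an atom of size $C\omega_Q$ on $Q$. The last series converges absolutely and uniformly.
\end{theorem}

\begin{lemma}\label{l:taylor}
For $Q\in\Q_k$ we have $\mathcal N_Q(F_k-P_Q)\lesssim\ell(Q)^\sigma\omega_Q$.
\end{lemma}

\begin{proof}
The series $F_k=\sum_{i\ge0}G_{k-i}$ converges uniformly with all derivatives. Thus $F_k-P_Q=\sum_{i\ge0}H_i$, where $H_i$ is $G_{k-i}$ minus its Taylor polynomial of degree $N$ at $\bar c_Q$. Put $\Omega=\|G_{k-i}\|_{Q^{(i)}}$. Taylor's formula gives $\|H_i\|_Q\lesssim2^{-i(N+1)}\Omega$ and
\[
\av{H_i}_{\hat Q^{(l)}}\lesssim
\begin{cases}2^{(l-i)(N+1)}\Omega,&l\le i,\\ \av{G_{k-i}}_{\hat Q^{(l)}}+2^{(l-i)N}\Omega,&l>i.\end{cases}
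\]
Since $N<\rho<N+1$, these bounds and \eqref{e:sup} yield
\[
\mathcal N_Q(H_i)\lesssim2^{-i\rho}\Omega+\sum_{l>i}2^{-l\rho}\av{G_{k-i}}_{\hat Q^{(l)}}\lesssim\sum_{l\ge i}2^{-l\rho}\av{\G_{k-i}}_{\hat Q^{(l)}}.
\]
Sum over $i$ and compare with \eqref{e:omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rep}]
By (W), $\varphi_n*TF_n\to TF$ in $\mathcal D'$ as $n\to\infty$. Also by (W), $\varphi_{-n}*TF_{-n}=O(2^{-2nd})$ locally uniformly. Telescoping gives
\begin{equation}\label{e:tele}
TF=\lim_{n\to\infty}\sum_{-n<k\le n}\big(\psi_k*TF_k+V_k\big),\qquad V_k=\varphi_{k-1}*TG_k .
\end{equation}
For the first summand, write
\[
\psi_k*TF_k=\sum_{Q\in\Q_k}\eta_Q\cdot(\psi_k*TP_Q)+\sum_{Q\in\Q_k}r_Q',\qquad r'_Q=\eta_Q\cdot\big(\psi_k*T(F_k-P_Q)\big).
\]
By \eqref{e:atom}, \eqref{e:basic} and Lemma \ref{l:taylor}, $r_Q'$ is an atom of size $C\omega_Q$.

Next we split $V_j$ according to the distance from $y$ to $\bar x$. Take $\Xi\in C_c^\infty(\R^{2d})$ equal to one for $|y|\le4$ and supported in $|y|\le8$, and put $\Xi_j^x(y)=\Xi(2^j(y-\bar x))$. Then $V_j=\sum_{m\ge0}V_{j,m}$, where
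\begin{align*}
V_{j,0}(x)&=\big\langle T(\Xi_j^xG_j),\varphi_{j-1}(x-\cdot)\big\rangle,\\
V_{j,m}(x)&=\iint\varphi_{j-1}(t)K(x-t,y)\big(\Xi^x_{j-m}-\Xi^x_{j-m+1}\big)(y)\,G_j(y)\,dy\,dt,\qquad m\ge1 .
\end{align*}
We claim that for $Q\in\Q_{j-m}$ the function $\eta_QV_{j,m}$ is an atom of size $C\ell(Q)^{-\sigma}\av{\G_j}_{\hat Q}$.

For $m=0$ this follows from (W) and \eqref{e:sup}, since each derivative in $x$ falls on $\Xi_j^x$ or on $\varphi_{j-1}$ and costs a factor $2^j$. For $m\ge1$ and $x\in3Q$, the integrand vanishes unless $y\in\hat Q$ and $|y-\bar x+\bar t|\sim\ell(Q)$. By (K), the function
\[
x\mapsto\eta_Q(x)K(x-t,y)\big(\Xi^x_{j-m}-\Xi^x_{j-m+1}\big)(y)
\]
is then an atom of size $C\ell(Q)^{-\sigma-2d}$, uniformly in $t$ and $y$. Integrating proves the claim.

For $Q\in\Q_k$, put $r_Q=r_Q'+\sum_{m\ge0}\eta_QV_{k+m,m}$. The sizes of the terms in this sum add up to at most $C\omega_Q$, by the part $l=0$ of \eqref{e:omega}. By \eqref{e:qual}, the series formed by all $r'_Q$ and all $\eta_QV_{j,m}$ converges absolutely and uniformly. We may therefore rearrange it, and \eqref{e:tele} gives the theorem.
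\end{proof}

\section{Sobolev Space Bounds}\label{sec:sob}

\subsection{Weight classes}\label{ss:weights}
A pair $\vec v=(v_1,v_2)$ of positive functions belongs to $A_{\vec p}$ if
\[
[\vec v]_{A_{\vec p}}=\sup_{E\text{ cube}}\av{v_1v_2}_{p,E}\av{v_1^{-1}}_{p_1',E}\av{v_2^{-1}}_{p_2',E}<\infty .
\]
The third weight in \cite{DGW} is $v_3=(v_1v_2)^{-1}$. For $\vec v\in A_{\vec p}$ one has $u\in A_{2p}$ and
\begin{equation}\label{e:max}
\|\mathcal M(g_1,g_2)\|_{L^p(u)}\lesssim\|g_1v_1\|_{p_1}\|g_2v_2\|_{p_2};
\end{equation}
see \cite{LOPTT}, and \cite{Nie} when some $p_j=\infty$. In particular $\|\MM\|_{L^p(u)}\lesssim\mathcal L$, where
\[
\mathcal L=\|(\DD f_1)v_1\|_{p_1}\|f_2v_2\|_{p_2}+\|f_1v_1\|_{p_1}\|(\DD f_2)v_2\|_{p_2}.
\]

Now let $u\in A_\infty$ and $0<p<\infty$. Put $p^*=p'$ if $p>1$, and $p^*=\infty$ otherwise. H\"older's inequality and its converse give
\begin{equation}\label{e:Gamma}
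\Gamma_m=2^{-md}\sup_R\Big\|\Big(\big(u(R)/u(Q)\big)^{1/p}\Big)_{Q:\,Q^{(m)}=R}\Big\|_{\ell^{p^*}}.
\end{equation}
This formula yields \eqref{e:example} by direct computation. We have $1\le\Gamma_{m+n}\le\Gamma_m\Gamma_n<\infty$, so the limit defining $\sigma_p(u)$ exists and equals $\inf_{m\ge1}m^{-1}\log_2\Gamma_m\ge0$.

If $r\ge\max\{p,1\}$ and $f=\E_kf\ge0$, then $\E_{k-m}f\le2^{md(r/p-1)}(\E_{k-m}f^{p/r})^{r/p}$. Averaging operators are uniformly bounded on $L^r(u)$ when $u\in A_r$. Hence
\[
u\in A_r\quad\Longrightarrow\quad\sigma_p(u)\le d\Big(\frac rp-1\Big)_+ .
\]
Since $A_{2p}$ is open, $\sigma_p(u)<d$ for every $\vec v\in A_{\vec p}$. If $\vec v\in A_{\vec p,(r_1,r_2,1)}$ in the notation of \cite{DGW}, H\"older's inequality gives $u\in A_{p/r_1+p/r_2}$. The condition $\frac1{r_1}+\frac1{r_2}<1+\frac\sigma d$ imposed there thus implies $\sigma>\sigma_p(u)$.

The following two propositions are proved in Section \ref{s:weighted}. In both, $u\in A_\infty$ and $0<p<\infty$.

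\begin{proposition}\label{p:an}
\textup{(a)} $\|\s(\omega)\|_{L^p(u)}\lesssim\|\MM\|_{L^p(u)}$.

\textup{(b)} If $\tau,e$ are nonnegative sequences and $\|\s_R(\tau)\|_2^2\lesssim|R|$ for all $R$, then $\|\s(\tau e)\|_{L^p(u)}\lesssim\|\sup_Qe_Q\one_Q\|_{L^p(u)}$.
\end{proposition}

\begin{proposition}\label{p:syn}
Let $H=\sum_Qh_Q$, where $h_Q$ is an atom of size $a_Q$ on $Q$. Assume that $\s(a)\in L^2$ and $\sup_{\ell(Q)\ge1}\ell(Q)^{\sigma+d}a_Q<\infty$.
\begin{itemize}
\item[(a)] If $\sigma>\sigma_p(u)$, then $\|D^\sigma H\|_{L^p(u)}\lesssim\|\s(a)\|_{L^p(u)}$.
\item[(b)] If $\sigma\in\N$, then $\|\nabla^\sigma H\|_{L^p(u)}\lesssim\|\s(a)\|_{L^p(u)}$.
\end{itemize}
Moreover, if $\sigma>\sigma_p(u)$, then $\|\s(\mathcal Aa)\|_{L^p(u)}\lesssim\|\s(a)\|_{L^p(u)}$ for every nonnegative sequence $a$, where
\[
(\mathcal Aa)_Q=\sum_{R\subset7Q,\ \ell(R)\le\ell(Q)}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{d+\sigma}a_R .
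\]
\end{proposition}

The constants depend on $u$ only through its $A_\infty$ characteristic and, where $\sigma>\sigma_p(u)$ is assumed, through $\sup_m2^{-ms}\Gamma_m$ for some $s<\sigma$.

Combine these propositions with Theorem \ref{t:rep}. For $\vec v\in A_{\vec p}$ with $\sigma>\sigma_p(u)$, we obtain
\begin{equation}\label{e:reduce}
\|D^\sigma TF\|_{L^p(u)}\lesssim\mathcal L+\sum_{|\gamma|\le N}\|\s(\tau_\gamma e_\gamma)\|_{L^p(u)},
\end{equation}
provided each $\s(\tau_\gamma e_\gamma)$ lies in $L^2$. The condition on large cubes holds by \eqref{e:qual} and \eqref{e:trivial}. If $\sigma\in\N$, the same bound holds for $\nabla^\sigma TF$ and every $\vec v\in A_{\vec p}$. In each application the $L^2$ proviso is the case $u=1$, $p=2$ of the estimate that we prove for $\s(\tau_\gamma e_\gamma)$.

\subsection{Inhomogeneous estimates}
The next lemma gives the necessity of the testing conditions.

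\begin{lemma}\label{l:test}
Let $\zeta\in C_c^\infty(\R^d)$ equal one on $[-\kappa,\kappa]^d$. For $|\gamma|\le N$, $R\in\Q$ and $r_1,r_2\ge\ell(R)$, put $f_j(x)=(x-c_R)^{\gamma_j}\zeta\big((x-c_R)/r_j\big)$. Then, for $1<q<\infty$,
\[
\|\Sq_Rb_R^\gamma\|_q\lesssim\|D^\sigma T(f_1,f_2)\|_q+\ell(R)^{|\gamma|-\sigma}|R|^{1/q}.
\]
\end{lemma}

\begin{proof}
The function $G=(y-\bar c_R)^\gamma-F$ vanishes on $\hat R$ and satisfies $|G|\lesssim|y-\bar c_R|^{|\gamma|}$. For $Q\subset R$, only the terms with $2^l\ell(Q)>\ell(R)$ survive in \eqref{e:basic}, so $[TG]_Q\lesssim(\ell(Q)/\ell(R))^\rho\ell(R)^{|\gamma|}$. Thus $\Sq_R(TG)\lesssim\ell(R)^{|\gamma|-\sigma}\one_R$. Apply Lemma \ref{l:LP}(b) to $TF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\sigma_q(1)=0$ for $q>1$, (ii) implies (iii).

Assume (iii). Lemma \ref{l:test} with $r_1=r_2=\ell(R)=1$ gives \eqref{T1}. If $|\gamma_1|=\sigma$, $\gamma_2=0$ and $\ell(R)\le1$, take $r_1=\ell(R)$ and $r_2=1$. Then $\|f_1\|_{W^{\sigma,2}}\lesssim|R|^{1/2}$ and $\|f_2\|_{W^{\sigma,\infty}}\lesssim1$. This and the symmetric choice give \eqref{T2}.

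Assume (i). We first recenter the testing conditions. For $Q\subset R$, the binomial formula expresses $b_Q^\gamma$ as a combination of the $b_R^{\gamma'}$, $\gamma'\le\gamma$, with coefficients $O(\ell(R)^{|\gamma|-|\gamma'|})$. Hence
\begin{equation}\label{e:recenter}
\s_R(\tau_\gamma)\lesssim\sum_{\gamma'\le\gamma}\ell(R)^{|\gamma|-|\gamma'|}\,\Sq_Rb_R^{\gamma'} .
\end{equation}
By \eqref{T1}, the function $B_\gamma=\sum_{R\in\Q_0}\s_R(\tau_\gamma)$ is in $L^q$ uniformly on unit cubes, for every $q<\infty$.

For $\ell(R)\le1$, the same formula bounds $\Sq_Rb_R^{\gamma'}$ by a sum of the functions in \eqref{T1}, taken on the unit cube that contains $R$. With $q=2d$ this gives $\av{\Sq_Rb_R^{\gamma'}}_{2,R}\lesssim\ell(R)^{-1/2}$. So the terms $\gamma'\ne\gamma$ in \eqref{e:recenter} have bounded $L^2$ averages on $R$, and
\begin{equation}\label{e:carl}
\|\s_R(\tau_\gamma)\|_2^2\lesssim|R|\qquad\text{for }\ell(R)\le1\text{ and }\gamma\text{ as in \eqref{T2}}.
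\end{equation}

If $\sigma\notin\N$, put $g_j=|f_j|+|D^\sigma f_j|$. If $\sigma\in\N$, put $g_j=\sum_{|\alpha|\le\sigma}|\partial^\alpha f_j|$ and take $\DD=\nabla^\sigma$. Let $\MM^*=\mathcal M(g_1,g_2)$. By \eqref{e:max} and \eqref{e:reduce}, all remaining assertions follow from
\[
\|\s(\tau_\gamma e_\gamma)\|_{L^p(u)}\lesssim\|\MM^*\|_{L^p(u)},\qquad u\in A_\infty .
\]
By \eqref{e:trivial}, the cubes with $\ell(Q)>1$ contribute at most $C\mathcal M(f_1,f_2)$ pointwise. From now on let $Q\in\Q_k$ with $k\ge0$.

If $\gamma$ is as in \eqref{T2}, then $e_{\gamma,Q}\lesssim\av{\partial^{\gamma_1}f_1}_{3Q}\av{\partial^{\gamma_2}f_2}_{3Q}\le\inf_Q\MM^*$. The estimate follows from \eqref{e:carl} and Proposition \ref{p:an}(b).

For every other $\gamma$ we claim that, for some $\eps>0$,
\begin{equation}\label{e:gain}
e_{\gamma,Q}\lesssim\sum_{R\supseteq Q,\ \ell(R)\le1}\ell(R)^\eps\inf_R\MM^* .
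\end{equation}
Write $F_k=F_0+\sum_{j=1}^kG_j$. The term $F_0$ is bounded by the term $\ell(R)=1$. If $|\gamma|<\sigma$, then \eqref{e:sup} gives the claim with $\eps=\sigma-|\gamma|$. Otherwise $|\gamma|=\sigma\in\N$ and $|\gamma_1|,|\gamma_2|\le\sigma-1$. In this case we place $\partial^{\gamma_i}$ on $f_i$ in both terms of $\partial^\gamma G_j$. Since $\psi$ is the divergence of a smooth compactly supported field, we may move one more derivative from $\psi_j$ to the function convolved with it. This gains a factor $2^{-j}$ and gives the claim with $\eps=1$.

By \eqref{e:gain}, the small cubes contribute at most
\[
C\sum_{j\ge0}2^{-j\eps}\,B_\gamma\sum_{R\in\Q_j}\one_R\inf_R\MM^* .
\]
Choose $q>\max\{p,d/\eps\}$ so large that $u$ satisfies the reverse H\"older inequality with exponent $(q/p)'$. For $R\in\Q_j$,
\[
\int_RB_\gamma^p\,u\lesssim\av{B_\gamma}_{q,R}^p\,u(R)\lesssim2^{jdp/q}u(R).
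\]
The $j$-th term therefore has norm at most $C2^{-j(\eps-d/q)}\|\MM^*\|_{L^p(u)}$, and the series converges.
\end{proof}

\subsection{Homogeneous estimates}
Here $T(y^\gamma)$ is understood modulo polynomials of degree at most $N$.

\begin{theorem}\label{t:hom}
Let $0<\sigma<\rho$ and let $T$ be a $\rho$-SI operator. The following are equivalent.
\begin{itemize}
\item[(i)] $T(y^\gamma)=0$ for $|\gamma|<\sigma$, and $\nabla^\sigma T(y^\gamma)\in\BMO$ for $|\gamma|=\sigma$.
\item[(ii)] \eqref{e:leib} holds for every $\vec p$ and every $\vec v\in A_{\vec p}$ with $\sigma>\sigma_p(u)$.
\item[(iii)] \eqref{e:leib} holds with $v_1=v_2=1$ and $p_1=p_2=2q$, for one finite $q>\max\{2,\,d/(\sigma+1-\lceil\sigma\rceil)\}$.
\end{itemize}
If these hold and $\sigma\in\N$, then $\|\nabla^\sigma T(f_1,f_2)\|_{L^p(u)}\lesssim\mathcal L$ for every $\vec v\in A_{\vec p}$ and either choice of $\DD$.
\end{theorem}

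The pointwise product satisfies (i), because it maps monomials to monomials of the same degree. We need one more lemma for integer orders.

\begin{lemma}\label{l:trunc}
If $|\gamma|=\sigma\in\N$ and $u\in A_\infty$, then $\|\sup_Qe_{\gamma,Q}\one_Q\|_{L^p(u)}\lesssim\|\MM\|_{L^p(u)}$.
\end{lemma}

\begin{proof}
We have $\partial^\gamma F_k=\sum_{j\le k}\partial^\gamma G_j$. Each $\partial^\gamma G_j$ is the sum of $\Theta_j*(\DD f_1\otimes f_2)$ and a symmetric term, where $\Theta=\partial^{\gamma_1}\theta\otimes\partial^{\gamma_2}\varphi$ and $\Theta_j=2^{2jd}\Theta(2^j\cdot)$. The function $\Theta$ has mean zero and is $O(|y|^{-2d-2})$ together with its gradient. So $W=\sum_{j\in\Z}\Theta_j$ satisfies the standard size and gradient estimates and has bounded integrals over annuli. By \cite{GT}, $W(\bar x-y)$ is the kernel of a bilinear Calder\'on--Zygmund operator. For $x\in Q\in\Q_k$,
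\[
\Big|\sum_{j\le k}\Theta_j(\bar c_Q-y)-W(\bar x-y)\one_{|\bar x-y|>2^{-k}}\Big|\lesssim\frac{2^{2kd}}{(1+2^k|\bar x-y|)^{2d+1}} .
\]
The contribution of this term to $\sup_Qe_{\gamma,Q}\one_Q$ is thus at most $W_\sharp(\DD f_1,f_2)+C\MM$, where $W_\sharp$ is the maximal truncation.

By \cite[Section 3]{DHL}, for compactly supported $g_1,g_2\in L^1$ the function $W_\sharp(g_1,g_2)$ is pointwise dominated by $3^d$ sparse operators $\sum_{Q\in\mathcal S}\av{g_1}_Q\av{g_2}_Q\one_Q$ over shifted dyadic grids. Proposition \ref{p:an}(b), whose proof is the same in any grid, applies with exponent $2p$, $\tau=\one_{\mathcal S}$ and $e_Q^2=\av{g_1}_Q\av{g_2}_Q$. It gives $\|W_\sharp(g_1,g_2)\|_{L^p(u)}\lesssim\|\mathcal M(g_1,g_2)\|_{L^p(u)}$. Fatou's lemma removes the restriction on the supports.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
For $\sigma\in\N$, the Carleson measure characterization of $\BMO$ says that $\nabla^\sigma b\in\BMO$ if and only if $\sup_R\av{\Sq_Rb}_{2,R}<\infty$.

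Assume (i). Then $b_Q^\gamma=0$ for $|\gamma|<\sigma$, and $b_Q^\gamma=T(y^\gamma)$ for $|\gamma|=\sigma$. Only the terms $|\gamma|=\sigma$ remain in \eqref{e:reduce}. They are bounded by Proposition \ref{p:an}(b) and Lemma \ref{l:trunc}. This proves (ii) and the last assertion, and (ii) clearly implies (iii).

Assume (iii). Lemma \ref{l:test} with $r_1=r_2=\ell(R)$ gives
\[
\|\Sq_Rb_R^\gamma\|_q\lesssim\ell(R)^{|\gamma|-\sigma+d/q}\qquad\text{for all }R .
\]
We argue by induction on $|\gamma|$. If $T$ annihilates the monomials of lower degree, then $b_R^\gamma=T(y^\gamma)$. When $|\gamma|<\sigma$ the exponent above is negative. Letting $R$ run through the ancestors of $Q$ shows that $[T(y^\gamma)]_Q=0$ for every $Q$, that is, $T(y^\gamma)=0$. When $|\gamma|=\sigma$ we get $\av{\Sq_RT(y^\gamma)}_{2,R}\lesssim1$.
\end{proof}

\begin{remark}
Let $\sigma\in\N$. If \eqref{T1} holds and \eqref{T2} holds for all $|\gamma|=\sigma$, then the norms on the right of \eqref{e:main} may be replaced by $\|f_jv_j\|_{p_j}+\|(D^\sigma f_j)v_j\|_{p_j}$. In the proof of Theorem \ref{t:main}, take $\DD=D^\sigma$ and treat all terms with $|\gamma|=\sigma$ by \eqref{e:carl} and Lemma \ref{l:trunc}.
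\end{remark}

\subsection{Fixed exponents and weights}
Let $J_x$ be the Taylor polynomial of degree $N$ of $f_1\otimes f_2$ at $\bar x$. Define
\[
\mathcal P(f_1,f_2)(x)=
\begin{cases}\Sq(TJ_x)(x),&\sigma\notin\N,\\ \s\big(\ell(Q)^{-\sigma}[TP_Q]_Q\big)(x),&\sigma\in\N.\end{cases}
\]
This function depends on $T$ only through the $T(y^\gamma)$ with $|\gamma|\le\sigma$. For $0<\sigma<1$ it equals $|f_1f_2|\,\Sq(T(1,1))$.

\begin{theorem}\label{t:fixed}
Let $0<\sigma<\rho$, let $T$ be a $\rho$-SI operator, and let $\vec v\in A_{\vec p}$ with $\sigma>\sigma_p(u)$. Each of the functions $\Sq(T(f_1,f_2))$ and $\mathcal P(f_1,f_2)$ is at most the other plus a function whose $L^p(u)$ norm is $O(\mathcal L)$. In particular, if $p>1$ and $u\in A_p$, then \eqref{e:main} holds for this $\vec p$ and $\vec v$ if and only if
\[
\|\mathcal P(f_1,f_2)\|_{L^p(u)}\lesssim\|f_1\|_{W^{\sigma,p_1}(v_1)}\|f_2\|_{W^{\sigma,p_2}(v_2)} .
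\]
\end{theorem}

\begin{proof}
Let $Q\in\Q_k$. We first show that
\begin{equation}\label{e:A}
[T(F-P_Q)]_Q\lesssim\ell(Q)^\sigma(\mathcal A\omega)_Q .
\end{equation}
Write
\[
F-P_Q=(F_k-P_Q)+\sum_{j>k}(1-\chi_Q)G_j+\sum_{j>k}\chi_QG_j .
\]
By \eqref{e:basic} and Lemma \ref{l:taylor}, the first two terms contribute $O(\ell(Q)^\sigma\omega_Q)$, and $\omega_Q\le(\mathcal A\omega)_Q$.

For the third term, take $h\in\Psi(Q)$ and $j>k$, and split $h=\sum_I\eta_Ih$ over the cubes $I\in\Q_j$ contained in $7Q$. Apply (W) and \eqref{e:sup} to $\chi_I\chi_QG_j$, and the size estimate to $(1-\chi_I)\chi_QG_j$. This gives
\[
|\langle T(\chi_QG_j),\eta_Ih\rangle|\lesssim\frac{|I|}{|Q|}\Big(\av{\G_j}_{\hat Q}+\sum_{m=0}^{j-k}\av{\G_j}_{\hat I^{(m)}}\Big).
\]
Summing over $I$,
\[
[T(\chi_QG_j)]_Q\lesssim\sum_{R\subset7Q,\ 2^{-j}\le\ell(R)\le\ell(Q)}\frac{|R|}{|Q|}\av{\G_j}_{\hat R}.
\]
For fixed $R$, the sum of $\av{\G_j}_{\hat R}$ over $2^{-j}\le\ell(R)$ is at most $\ell(R)^\sigma\omega_R$. This proves \eqref{e:A}. By Propositions \ref{p:an} and \ref{p:syn}, $\|\s(\mathcal A\omega)\|_{L^p(u)}\lesssim\mathcal L$, which settles the case $\sigma\in\N$.

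If $\sigma\notin\N$, we must also replace $P_Q$ by $J_x$ for $x\in Q$. Let $R_j\in\Q_j$ contain $x$. By \eqref{e:basic}, Lemma \ref{l:taylor} and \eqref{e:sup},
\begin{align*}
[T(P_Q-J_x)]_Q&\lesssim\max_{|\beta|\le N}\ell(Q)^{|\beta|}|\partial^\beta(P_Q-F)(\bar x)|\\
&\le\|F_k-P_Q\|_Q+\sum_{j>k}2^{(j-k)N}\|G_j\|_{R_j}\lesssim\ell(Q)^\sigma\sum_{j\ge k}2^{-(j-k)(\sigma-N)}\omega_{R_j}.
\end{align*}
Since $\sigma>N$, Young's inequality in $\ell^2(\Z)$ bounds the resulting error by $C\s(\omega)(x)$. The last assertion follows from Lemma \ref{l:LP}(b), because $\sigma_p(u)=0$ for $u\in A_p$.
\end{proof}

\begin{cor}\label{c:cap}
Let $0<\sigma<\min\{1,\rho\}$ and $1<p,p_1,p_2<\infty$. A $\rho$-SI operator satisfies \eqref{e:main} with $v_1=v_2=1$ if and only if there are functions $B_1,B_2\ge0$ such that
\[
\Sq(T(1,1))\le B_1B_2\ \text{ a.e.},\qquad\int_EB_j^{p_j}\lesssim\mathrm{Cap}_{\sigma,p_j}(E)\ \text{ for all compact }E,\ j=1,2,
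\]
where $\mathrm{Cap}_{\sigma,q}$ is the Bessel capacity.
\end{cor}

\begin{proof}
Put $B=\Sq(T(1,1))$, and let $\mathcal G$ be the Bessel potential of order $\sigma$. By Theorem \ref{t:fixed}, density and Fatou's lemma, \eqref{e:main} is equivalent to
\begin{equation}\label{e:trace}
\int(\mathcal Gg_1)^p(\mathcal Gg_2)^p\,d\mu\lesssim\|g_1\|_{p_1}^p\|g_2\|_{p_2}^p,\qquad g_1,g_2\ge0,\quad d\mu=B^p\,dx .
\end{equation}
By the Maz'ya--Adams--Dahlberg theorem \cite[Theorem 7.2.1]{AH}, the capacitary condition on $B_j$ is equivalent to $\|B_j\,\mathcal Gg\|_{p_j}\lesssim\|g\|_{p_j}$. Sufficiency now follows from H\"older's inequality.

Conversely, \eqref{e:trace} implies that $\mu$ is locally finite. We use the disentanglement theorem of Carbery, H\"anninen and Valdimarsson \cite[Theorem 1.4]{CHV}. It applies to positive operators whose ranges contain strictly positive functions, such as $\mathcal G$. Since $p/p_1+p/p_2=1$, it shows that \eqref{e:trace} implies the existence of $\phi_1,\phi_2\ge0$ with $\phi_1^{p/p_1}\phi_2^{p/p_2}\ge1$ $\mu$-a.e.\ and $\int|\mathcal Gg|^{p_j}\phi_j\,d\mu\lesssim\|g\|_{p_j}^{p_j}$. Take $B_j=(\phi_jB^p)^{1/p_j}$.
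\end{proof}

\subsection{Proofs of sharpness}\label{ss:sharp}
We begin with the kernel. Let $\sigma\notin\N$, and take a compactly supported $h\in C^\sigma\setminus W^{\sigma,2}$, such as a cutoff times $\sum_{k\ge0}2^{-k\sigma}e^{i2^kx_1}$. The operator
\[
T(f_1,f_2)=\langle f_1,\psi\rangle\langle f_2,\psi\rangle\,h
\]
is $\sigma$-SI and annihilates all monomials of degree at most $\sigma$, but $D^\sigma T(\psi,\psi)\notin L^2$. So Theorems \ref{t:main} and \ref{t:hom} fail for $\rho=\sigma$. For $\sigma\in\N$, the same construction excludes every $\rho<\sigma$.

We turn to the weights.

\begin{theorem}\label{t:sharp}
Let $\sigma\notin2\N$, $1<p_1,p_2<\infty$ and $v_j^{p_j}\in A_\infty$. Suppose that the pointwise product satisfies \eqref{e:leib}, or that it satisfies \eqref{e:main} with one constant for all the dilates $\vec v(2^k\cdot)$, $k\in\Z$. Then $\sigma>\sigma_p(u)$.
\end{theorem}

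\begin{proof}
Put $u_j=v_j^{p_j}$. By H\"older's inequality and the reverse Jensen inequality for $u_1,u_2$, we have $u\in A_\infty$ and $u(Q)^{1/p}\sim u_1(Q)^{1/p_1}u_2(Q)^{1/p_2}$.

Fix $k$ and a finite sum $f=\sum_{Q\in\Q_k}\lambda_Q\one_Q\ge0$. Put $\lambda_{j,Q}=(\lambda_Q^pu(Q)/u_j(Q))^{1/p_j}$, so that $\lambda_{1,Q}\lambda_{2,Q}\sim\lambda_Q$. Take a real nonzero $\phi\in C_c^\infty((0,1)^d)$ with many vanishing moments. Let $\phi^Q$ be its translate and dilate to $Q$, with the same supremum, and put $f_j=\sum_Q\lambda_{j,Q}\phi^Q$.

We have $|D^\sigma\phi^Q|\lesssim2^{k\sigma}(1+2^k|x-c_Q|)^{-A}$, where $A$ can be made as large as we wish by the choice of $\phi$. Since $u_j$ is doubling,
\[
\|(D^\sigma f_j)v_j\|_{p_j}\lesssim2^{k\sigma}\|f\|_{L^p(u)}^{p/p_j},\qquad\|(\partial^\alpha f_j)v_j\|_{p_j}\lesssim2^{k|\alpha|}\|f\|_{L^p(u)}^{p/p_j}.
\]
Either hypothesis now gives $\|D^\sigma(f_1f_2)\|_{L^p(u)}\lesssim2^{k\sigma}\|f\|_{L^p(u)}$. For the second one, apply \eqref{e:main} to the functions $f_j(2^{-k}\cdot)$ and the weights $v_j(2^{-k}\cdot)$.

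Off the support of $g\in C_c^\infty$ we have $D^\sigma g(x)=c_\sigma\int g(y)|x-y|^{-d-\sigma}dy$, and $c_\sigma\ne0$ because $\sigma\notin2\N$. Apply this to the nonnegative terms of $f_1f_2=\sum_Q\lambda_{1,Q}\lambda_{2,Q}(\phi^Q)^2$ with $x\notin Q$. The term with $x\in Q$ contributes $O(2^{k\sigma}f(x))$. Hence
\[
2^{-k\sigma}|D^\sigma(f_1f_2)(x)|+f(x)\gtrsim\sum_Q\frac{\lambda_Q}{(1+2^k|x-c_Q|)^{d+\sigma}}\gtrsim\sum_{m\ge0}2^{-m\sigma}\E_{k-m}f(x).
\]
We conclude that, for all $k$ and all $f=\E_kf\ge0$,
\begin{equation}\label{e:nec}
\Big\|\sum_{m\ge0}2^{-m\sigma}\E_{k-m}f\Big\|_{L^p(u)}\lesssim\|f\|_{L^p(u)} .
\end{equation}

Put $x_m=\|2^{-m\sigma}\E_{k-m}f\|_{L^p(u)}^p$. Applying \eqref{e:nec} to $\E_{k-i}f$ shows that $x_m\lesssim x_i$ for $i\le m$. If $p\ge1$, then \eqref{e:nec} also gives $\sum_mx_m\lesssim x_0$. If $p<1$, then by \eqref{e:Gamma} it suffices to consider $f=\one_Q$. For such $f$ we again have $\sum_mx_m\lesssim x_0$, because the sets $Q^{(m)}\setminus Q^{(m-1)}$ are disjoint and have $u$-measure comparable to $u(Q^{(m)})$.

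In both cases $(m+1)x_m\lesssim x_0$, so $2^{-m\sigma}\Gamma_m\lesssim(m+1)^{-1/p}$. Thus $\Gamma_m<2^{m\sigma}$ for some $m\ge1$. Since $\sigma_p(u)=\inf_mm^{-1}\log_2\Gamma_m$, the theorem follows.
\end{proof}

The corollary in the introduction follows from Theorems \ref{t:hom} and \ref{t:sharp}, since $|D^\sigma g|\lesssim|\nabla^\sigma g|$ for even $\sigma$.

Some condition on the individual weights is unavoidable in Theorem \ref{t:sharp}. For $\vec v\in A_{\vec p}$, the function $v_1^{p_1}$ may fail to be integrable on every cube, and then \eqref{e:leib} is vacuous. On the other hand, every $u\in A_{2p}$ arises from a weight vector covered by the corollary, namely $v_1=v_2=u^{1/(2p)}$ with $p_1=p_2=2p$.

\section{Weighted Bounds for Square Functions and Atoms}\label{s:weighted}

Throughout this section $u\in A_\infty$ and $0<p<\infty$.

\subsection{Proof of Proposition \ref{p:an}}
We use a good-$\lambda$ inequality.

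\begin{lemma}\label{l:good}
Let $a$ be a nonnegative sequence and let $\mathfrak N\ge0$ be measurable. Suppose that for all $R$, $\lambda>0$ and $0<\eps<1$,
\[
|\{x\in R:\s_R(a)>\lambda,\ \mathfrak N\le\eps\lambda\}|\lesssim\eps^{1/2}|R| .
\]
Then $\|\s(a)\|_{L^p(u)}\lesssim\|\mathfrak N\|_{L^p(u)}$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $a$ has finite support. The set $\{\s(a)>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $\sum_{Q\supseteq R}a_Q^2>\lambda^2$. On such a cube, $\s(a)^2\le\lambda^2+\s_R(a)^2$. The hypothesis and the $A_\infty$ property give, for some $c>0$,
\[
u(\{\s(a)>2\lambda,\ \mathfrak N\le\eps\lambda\})\lesssim\eps^c\,u(\{\s(a)>\lambda\}).
\]
Integrate against $\lambda^{p-1}d\lambda$ and take $\eps$ small.
\end{proof}

Part (b) of the proposition follows at once. With $a=\tau e$ and $\mathfrak N=\sup_Qe_Q\one_Q$, the set in the lemma is contained in $\{\s_R(\tau)>1/\eps\}$, which has measure $O(\eps^2|R|)$.

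For part (a), put $\omega_Q^m=2^{(k+m)\sigma}\av{\G_{k+m}}_{\hat Q}$ for $Q\in\Q_k$ and $m\ge0$. Then
\[
\omega_Q=\sum_{l,m\ge0}2^{-l(\rho-\sigma)-m\sigma}\,\omega^m_{Q^{(l)}} .
\]
Replacing $Q$ by $Q^{(l)}$ in a sequence does not change its square function. It therefore suffices to show that $\|\s(\omega^m)\|_{L^p(u)}\lesssim(1+m)\|\MM\|_{L^p(u)}$. By \eqref{e:terms} and symmetry, we need only prove
\begin{equation}\label{e:shift}
\|\s(a)\|_{L^p(u)}\lesssim(1+m)\|\mathcal M(g_1,g_2)\|_{L^p(u)},\qquad a_Q=\av{\tilde\theta_{k+m}*g_1}_{\kappa Q}\av{g_2}_{2\kappa Q},\quad Q\in\Q_k .
\end{equation}

Let $\Sigma g=\s\big(\av{\tilde\theta_{k+m}*g}_{\kappa Q}\big)$. We claim that $\Sigma$ has weak type $(1,1)$ with constant $O(1+m)$. It is bounded on $L^2$ uniformly in $m$, since $\|\Sigma g\|_2^2\lesssim\sum_k\|\tilde\theta_k*g\|_2^2$. By the Calder\'on--Zygmund decomposition, it remains to estimate $\Sigma b$ off $2\kappa I$ when $b$ is supported in $I$ and has mean zero. If $\ell(Q)<\ell(I)$ and $Q\not\subset2\kappa I$, then $\kappa Q$ is disjoint from $3I$. Hence
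\begin{align*}
\int_{(2\kappa I)^c}\Sigma b&\lesssim\sum_{2^k\ell(I)\le1}\|\tilde\theta_{k+m}*b\|_1+\sum_{2^k\ell(I)>1}\|\tilde\theta_{k+m}*b\|_{L^1((3I)^c)}\\
&\lesssim\|b\|_1\Big(\sum_{2^k\ell(I)\le1}\min\{1,2^{k+m}\ell(I)\}+\sum_{2^k\ell(I)>1}\frac1{2^k\ell(I)}\Big)\lesssim(1+m)\|b\|_1 .
\end{align*}
This proves the claim.

Now fix $R$, and put
\[
X=\sum_{i\ge1}2^{-i(d+1)}\av{g_1}_{2^i\kappa R},\qquad Y=\av{g_2}_{2\kappa R}.
\]
Since $Y\lesssim2^{id}\av{g_2}_{2^i\kappa R}$, we have $XY\lesssim\inf_R\mathcal M(g_1,g_2)$. For $Q\subset R$, the decay of $\tilde\theta$ gives $|\tilde\theta_{k+m}*(g_1\one_{(2\kappa R)^c})|\lesssim X\ell(Q)/\ell(R)$ on $\kappa Q$. Consequently
\[
\s_R(a)\lesssim\big(\Sigma(g_1\one_{2\kappa R})+X\big)\,\M(g_2\one_{2\kappa R}).
\]
By the weak type bounds for $\Sigma$ and $\M$, outside a subset of $R$ of measure $O(t^{-1}|R|)$ we have $\s_R(a)\lesssim t^2(1+m)\inf_R\mathcal M(g_1,g_2)$, for every $t\ge1$. Taking $t$ to be a small multiple of $\eps^{-1/2}$ verifies the hypothesis of Lemma \ref{l:good} with $\mathfrak N=(1+m)\mathcal M(g_1,g_2)$. This proves \eqref{e:shift}. \qed

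\subsection{Proof of Proposition \ref{p:syn}}
Let $a$ be a finitely supported nonnegative sequence. For $Q$ in its support, define $\nu(Q)\in\Z$ by
\[
2^{\nu(Q)}<\Big(\sum_{R\supseteq Q}a_R^2\Big)^{1/2}\le2^{\nu(Q)+1}.
\]
Let $\mathcal I$ consist of the cubes in the support that are maximal among those with the same value of $\nu$. For $I\in\mathcal I$, put $\lambda_I=2^{\nu(I)}$, and let $a^I$ be the restriction of $a$ to $\{Q\subset I:\nu(Q)=\nu(I)\}$. The cubes of $\mathcal I$ that contain a given point $x$ have distinct values $\lambda_I<\s(a)(x)$. Hence
\begin{equation}\label{e:tree}
a=\sum_{I\in\mathcal I}a^I,\qquad\s(a^I)\le2\lambda_I\one_I,\qquad\sum_{I\in\mathcal I}\lambda_I^t\one_I\lesssim_t\s(a)^t\quad(t>0).
\end{equation}

\begin{lemma}\label{l:tree}
\textup{(a)} If $g_I\ge0$ and $\|g_I\|_q\lesssim_q\lambda_I|I|^{1/q}$ for all $2\le q<\infty$, then
\[
\Big\|\sum_{I\in\mathcal I}g_I\one_{9I}\Big\|_{L^p(u)}\lesssim\|\s(a)\|_{L^p(u)}.
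\]
\textup{(b)} If $\sigma>\sigma_p(u)$, then
\[
\Big\|\sum_{I\in\mathcal I}\lambda_I\sum_{m\ge0}2^{-m(d+\sigma)}\one_{3I^{(m)}}\Big\|_{L^p(u)}\lesssim\|\s(a)\|_{L^p(u)}.
\]
\end{lemma}

\begin{proof}
By the H\"older and reverse H\"older inequalities,
\begin{equation}\label{e:local}
\int_{9I}g_I^t\,u\lesssim_t\lambda_I^t\,u(I)\qquad\text{for every }0<t<\infty .
\end{equation}
Suppose first that $p\le1$. By \eqref{e:Gamma},
\[
\sum_m2^{-m(d+\sigma)p}u(3I^{(m)})\lesssim u(I)\sum_m(2^{-m\sigma}\Gamma_m)^p\lesssim u(I)
\]
under the hypothesis of (b). The $p$-th powers of both left sides are therefore at most $C\sum_I\lambda_I^pu(I)$, and \eqref{e:tree} completes the proof.

Now let $p>1$. Take $h\ge0$ with $\|h\|_{L^{p'}(u)}\le1$, and fix $1<t<p'$. Put $g=(\M_uh^t)^{1/t}$, where $\M_u$ is the maximal operator over cubes for the doubling measure $u\,dx$. Then $\|g\|_{L^{p'}(u)}\lesssim1$. By H\"older's inequality and \eqref{e:local}, $\int_{9I}g_Ihu\lesssim\lambda_Iu(I)\inf_Ig$. Summing and using \eqref{e:tree} proves (a).

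For (b), fix $\sigma_p(u)<s<\sigma$, and note that $s>0$. Define
\[
g^*(x)=\sup_{x\in Q\subset R}\Big(\frac{\ell(Q)}{\ell(R)}\Big)^s\frac{\av u_R}{\av u_Q}\inf_Rg .
\]
We have $\int_{3I^{(m)}}hu\lesssim u(I^{(m)})\inf_{I^{(m)}}g\le2^{m(d+s)}u(I)\inf_Ig^*$. So the integral of the function in (b) against $hu$ is at most $C\int\s(a)g^*u$. It remains to show that $\|g^*\|_{L^{p'}(u)}\lesssim1$.

Call $R$ a \emph{drop cube} if some child $R'$ of $R$ has $\av u_{R'}<2^{-s}\av u_R$. If $Q\subsetneq R$ and $R$ is not a drop cube, then replacing $R$ by its child containing $Q$ does not decrease the expression in the supremum. Hence only the pairs with $R=Q$ or with $R$ a drop cube matter, and
\[
(g^*)^{p'}\le g^{p'}+\sum_{R\text{ drop}}(\inf_Rg)^{p'}\sum_{m\ge0}2^{-msp'}\sum_{Q^{(m)}=R}\Big(\frac{\av u_R}{\av u_Q}\Big)^{p'}\one_Q .
\]
By \eqref{e:Gamma}, the innermost sum has integral at most $\Gamma_m^{p'}u(R)$ against $u$. Since $s>\sigma_p(u)$, we obtain
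\begin{equation}\label{e:drop}
\int(g^*)^{p'}u\lesssim\int g^{p'}u+\sum_{R\text{ drop}}u(R)(\inf_Rg)^{p'} .
\end{equation}

The drop cubes satisfy a Carleson condition; this is a form of Buckley's summation condition \cite{Buc}, and we include the proof. Let $\Phi(z)=z\log z-z+1\ge0$. Telescoping $\int_{R_0}\E_ku\log\E_ku$ in $k$, and then using Jensen's inequality and the reverse H\"older inequality, gives
\[
\sum_{R\subset R_0}u(R)\,2^{-d}\sum_{R'\text{ child of }R}\Phi\Big(\frac{\av u_{R'}}{\av u_R}\Big)\le\int_{R_0}u\log\frac u{\av u_{R_0}}\lesssim u(R_0).
\]
For a drop cube the inner sum is at least $\Phi(2^{-s})>0$. Thus the sum of $u(R)$ over the drop cubes $R\subset R_0$ is $O(u(R_0))$. It follows that the sum of $u(R)$ over the drop cubes contained in $\{g^{p'}>\lambda\}$ is $O(u(\{g^{p'}>\lambda\}))$. Integrating in $\lambda$ bounds the last term of \eqref{e:drop} by $C\int g^{p'}u$, which finishes the proof.
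\end{proof}

We now prove the proposition, first for finitely supported $a$. Let $H_I$ be the sum of the atoms $h_Q$ with $Q$ in the support of $a^I$. It is supported in $3I$. By Lemma \ref{l:LP}(a) and \eqref{e:tree}, $\|D^\sigma H_I\|_q\lesssim_q\lambda_I|I|^{1/q}$ for $1<q<\infty$. If $\sigma\in\N$, the same bound holds for $\nabla^\sigma H_I$, which vanishes off $9I$. So Lemma \ref{l:tree}(a) gives part (b).

For part (a), note that $\|H_I\|_1\lesssim\lambda_I\sum_{Q\subset I}\ell(Q)^{d+\sigma}\lesssim\lambda_I\ell(I)^{d+\sigma}$. Hence, for $x\notin9I$,
\begin{equation}\label{e:tail}
|D^\sigma H_I(x)|\lesssim\lambda_I\Big(\frac{\ell(I)}{|x-c_I|}\Big)^{d+\sigma}\lesssim\lambda_I\sum_{m\ge0}2^{-m(d+\sigma)}\one_{3I^{(m)}}(x).
\end{equation}
The two parts of Lemma \ref{l:tree} together give (a).

For the operator $\mathcal A$, put $g_I=\s(\mathcal Aa^I)$, so that $\s(\mathcal Aa)\le\sum_Ig_I$. For $Q\in\Q_k$,
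\[
(\mathcal Aa^I)_Q\lesssim\sum_{i\ge0}2^{-i\sigma}\inf_Q\M\Big(\sum_{R\in\Q_{k+i}}a_R^I\one_R\Big).
\]
The Fefferman--Stein inequality gives $\|g_I\|_q\lesssim_q\lambda_I|I|^{1/q}$. Also $(\mathcal Aa^I)_Q\lesssim\lambda_I(\ell(I)/\ell(Q))^{d+\sigma}$. If $Q$ contains a point $x\notin9I$, this coefficient vanishes unless $\ell(Q)\gtrsim|x-c_I|$. So $g_I$ obeys the bound \eqref{e:tail}, and Lemma \ref{l:tree} applies again.

Finally, let $a$ have infinite support. The estimate for $\mathcal A$ follows by monotone convergence. The hypotheses on $a$ imply that $\sum_Q|h_Q|\in L^2+L^\infty$, so $D^\sigma H=\sum_QD^\sigma h_Q$ in $\mathcal S'$. By Lemma \ref{l:LP}(a) and $\s(a)\in L^2$, this series converges in $L^2$, and the same is true with $\nabla^\sigma$ when $\sigma\in\N$. A subsequence of partial sums converges almost everywhere, and Fatou's lemma gives (a) and (b). \qed

\section{Comments and Further Questions}\label{s:comments}

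We have not optimized the dependence of the constants on the weight. Under their stronger hypotheses, the authors of \cite{DGW} obtain the sharp power of the weight characteristic, and our results do not supersede that part of their work. It would be interesting to know the sharp dependence as $\sigma$ approaches $\sigma_p(u)$.

Theorem \ref{t:sharp} gives the exact range for the homogeneous rule, and for \eqref{e:main} with constants that are invariant under dilation of the weight. The latter covers power weights, as well as any estimate that depends only on a Muckenhoupt characteristic. For a single weight with no such uniformity, the large and small scales in \eqref{e:main} may behave differently, and we do not determine the exact range. Oh and Wu \cite{OW} show that with $(1-\Delta)^{\sigma/2}$ in place of $D^\sigma$ the Leibniz rule holds even for some weights outside the Muckenhoupt classes.

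Finally, Theorem \ref{t:fixed} reduces the problem for fixed exponents to a trace inequality for every $\sigma>0$, but we have a capacitary description of that inequality only for $\sigma<1$. For larger $\sigma$ the function $\mathcal P(f_1,f_2)$ couples derivatives of different orders, and a description in terms of sets remains to be found.

\end{document}
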